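\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Kp}{\mathcal{K}_p}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\istep}{\mathsf{step}}
\newcommand{\imark}{\mathsf{mark}}
\newcommand{\istart}{\mathsf{start}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{examp}[theorem]{Example}

\title{Grigorchuk groups, finite automata, and context-sensitive languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section{Introduction}

Finite automata generate infinite periodic groups and groups of
intermediate growth~\cite{aleshin,gri84}, as well as many classical
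groups, among them $GL_n(\mathbb{Z})$ and free groups~\cite{bs,gm};
see~\cite{gns} for a survey. It is much harder to tell whether a given
abstract group can be obtained in this way. Call a finitely generated
group \emph{finite-state} if it is isomorphic to a group of
automorphisms of a regular rooted tree, each defined by a finite Mealy
automaton. Such a group is residually finite, and its word problem is a
context-sensitive language. One would like to know how far these
conditions are from being sufficient.

A natural test case is the family of groups $G_\omega$ constructed by
Grigorchuk in~\cite{gri84} for $p=2$ and in~\cite{gri85} for all primes
$p$. The group $G_\omega$ acts on the $p$-regular rooted tree and depends
on an infinite sequence $\omega$. If $\omega$ is eventually periodic, then
its generators are defined by finite automata. Otherwise they are not.

This is clearly visible in the unitriangular representation studied by
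Grigorchuk, Leonov, Nekrashevych, and Sushchansky~\cite{glns}. They proved
that an automorphism is finite-state exactly when its matrix is
automatic, and they computed the first diagonal of the matrix. For the
generators of $G_\omega$ these diagonals spell out $\omega$, and they are
automatic only if $\omega$ is eventually periodic. They do not change under
conjugation in the Sylow $p$-subgroup of the automorphism group of the
tree. So one may expect periodicity to be forced by the abstract group.
Bartholdi and Sidki asked in~\cite[Problem~15.19(a)]{kourovka} whether
some, or even all, of the groups $G_\omega$ with computable non-periodic
$\omega$ have no faithful action by finite automata on the $p$-regular
rooted tree.

We determine, for every prime $p$, exactly which of the groups $G_\omega$
are finite-state. Periodicity plays no role in the answer. By
Theorem~\ref{th:main}, \emph{the group $G_\omega$ is finite-state if and
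only if its word problem is context-sensitive, and this happens if and
only if $\omega_n$ can be computed in nondeterministic space $O(2^n)$.}
In that case it acts faithfully by finite automata on the $p$-regular
tree. The condition holds for all automatic sequences and for all
sequences computable in time polynomial in $n$, but it fails for some
computable ones. The answer to the question of Bartholdi and Sidki is
therefore ``some, but not all''.

The main part of the proof is the construction of a new, highly
intransitive action of $G_\omega$. A vertex of the new tree contains
guesses for $\omega_1, \omega_2, \ldots$, together with computations that
are supposed to justify them. No finite automaton can check these
computations, but an \emph{orbit} of the group can. Its Schreier graph
contains a path of length about $2^n$, which we turn into a delay line.
The two ends of the path check the input and the output of the line
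separately, and the graph can keep growing only if both checks succeed in
the same orbit. A wrong guess can thus affect an orbit just once, and we
show that one wrong step never violates a relation of $G_\omega$.

The remaining implications are close to known results. The linear space
bound for finite-state groups is standard~\cite{drw}, and their word
problem can be $\mathsf{PSPACE}$-complete~\cite{ww}. Grigorchuk~\cite{gri84}
related solvability of the word problem of $G_\omega$ to computability of
$\omega$, and Garzon and Zalcstein~\cite{gz} compared the complexities of
the two. Machines were simulated in groups generated by automata by
Gillibert~\cite{gillibert} and by Bartholdi and Mitrofanov~\cite{bm}, in
order to prove undecidability of the order problem. Their
constructions control chosen elements, whereas we have to control
all relations of a prescribed group. Our delay line is a variant of the
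lamplighter automaton~\cite{gzuk}. We also use Prouhet's classical
cancellation property of the Thue--Morse sequence, see~\cite{as}.

In the last section we obtain faithful representations of non-periodic
Grigorchuk groups by automatic unitriangular matrices, and finite-state
periodic groups whose intermediate growth comes closer to exponential
than any prescribed computable bound.

\section{Groups acting on rooted trees}

\subsection{Automorphisms and automata}

Fix a prime $p$ and put $X=\Fp$. The set $X^*$ of finite words is a rooted
tree. Groups act from the left. The \emph{section} $g|_v$ of an automorphism
$g$ is defined by $g(vw)=g(v)g|_v(w)$, so that
\begin{equation}\label{eq:sections}
(gh)|_v=g|_{h(v)}h|_v.
\end{equation}
An automorphism is \emph{finite-state} if it has finitely many sections,
that is, if a finite Mealy automaton defines it. We write
$g=(g|_0, \ldots, g|_{p-1})$ when $g$ fixes the first level.

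Let $\Kp$ be the group of all automorphisms of the form
\[x_1x_2x_3\ldots\mapsto (x_1+f_0)\,(x_2+f_1(x_1))\,(x_3+f_2(x_1x_2))\ldots,\]
where $f_k:X^k\to\Fp$ are arbitrary functions. The maps
\[\alpha_k:\Kp\to\Fp,\qquad \alpha_k(g)=\sum_{v\in X^k}f_k(v),\]
are homomorphisms. Their values are the entries of the first diagonal
mentioned in the introduction, see~\cite[Section~5.3]{glns}.

Following~\cite{glns}, a homeomorphism of the space of infinite words over
a finite alphabet is called \emph{synchronously automatic} if it is
described as follows by a finite directed graph with an initial vertex.
The arrows are labeled by pairs of letters. Every infinite word is read on
the first coordinates of a unique path starting at the initial vertex, and
its image is read on the second coordinates. Finite-state automorphisms
of a tree are a special case.

\subsection{The groups $G_\omega$}

Let $A=\langle a\rangle$ be cyclic of order $p$, and let $V$ be a finite
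elementary abelian $p$-group of rank at least two, written
multiplicatively. Put $F=A*V$, and let $|g|$ be the length of $g\in F$ with
respect to $A\cup V$. Fix a set $\Lambda$ of non-zero homomorphisms
$V\to\Fp$ with pairwise different kernels. For a sequence
$\omega=\omega_1\omega_2\ldots$ of elements of $\Lambda$, we write
$\omega^{(k)}=\omega_{k+1}\omega_{k+2}\ldots$.

\begin{defi}
Let $a$ act on $X^*$ by $a(xw)=(x+1)w$, and let $b\in V$ act by the automorphism
\[b_\omega=\bigl(b_{\omega^{(1)}},\ a^{\omega_1(b)},\ 1, \ldots, 1\bigr).\]
The image of $F$ in $\Kp$ is denoted by $G_\omega$, and the image of
$g\in F$ by $g_\omega$. The sequence $\omega$ is \emph{admissible} if the
terms of each $\omega^{(k)}$ span $\mathrm{Hom}(V, \Fp)$.
\end{defi}

\begin{examp}\label{ex:grigorchuk}
If $V$ has rank two and $|\Lambda|=p+1$, then we get the groups
of~\cite{gri84,gri85}, up to renaming the letters. Here every sequence
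that is not eventually constant is admissible. For $p=2$, the sequence
running cyclically through the three elements of $\Lambda$ gives the first
Grigorchuk group.
\end{examp}

For $n\ge 1$ put $l_n=0^n$ and $r_n=0^{n-1}1$. Both words are fixed by $V$.
On the $n$th level all sections of $a$ are trivial, and
\begin{equation}\label{eq:level}
b_\omega|_{l_n}=b_{\omega^{(n)}},\qquad
b_\omega|_{r_n}=a^{\omega_n(b)},\qquad
b_\omega|_v=1\quad\text{for all other }v\in X^n.
\end{equation}
In particular,
\begin{equation}\label{eq:alpha}
\alpha_k(a)=0,\qquad \alpha_k(b_\omega)=\omega_k(b)\qquad\text{for }k\ge 1.
\end{equation}

Until the end of Section~\ref{s:automata}, the sequence $\omega$ is admissible.

\subsection{Schreier graphs and their coverings}

For an $F$-set $Y$, let $\Gamma(Y)$ be the bipartite graph whose vertices
are the $A$-orbits and the $V$-orbits. Each point of $Y$ is an edge
joining its two orbits.

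\begin{defi}
Let $z\in Y$ be fixed by $V$, and let $\lambda\in\Lambda$. We denote by
$Y[z, \lambda]$ the set $Y\times X$ with the action
\[a(v, y)=(av, y),\qquad
b(v, y)=\begin{cases}(z,\ y+\lambda(b)) & \text{if $v=z$,}\\
(bv,\ y) & \text{otherwise.}\end{cases}\]
\end{defi}

The graph $\Gamma(Y[z, \lambda])$ consists of $p$ copies of $\Gamma(Y)$
glued together at the leaf $\{z\}$. If $\Gamma(Y)$ is a tree, then so is
$\Gamma(Y[z, \lambda])$, and in particular $Y[z, \lambda]$ is transitive.

Let $Y_n$ be the level $X^n$, on which $F$ acts through $G_\omega$.
By~\eqref{eq:level},
\begin{equation}\label{eq:tower}
Y_{n+1}=Y_n[r_n, \omega_n].
\end{equation}
The graph $\Gamma(Y_1)$ is a star, so all graphs $\Gamma(Y_n)$ are trees.
The next proposition says that a single wrong step in~\eqref{eq:tower} does
no harm.

\begin{proposition}\label{pr:onestep}
For all $n\ge 1$ and all $\lambda\in\Lambda$, the actions of $F$ on
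$Y_n[l_n, \lambda]$ and on $Y_n[r_n, \lambda]$ factor through $G_\omega$.
\end{proposition}

\begin{proof}
By admissibility, $\lambda$ is a finite sum $\sum_{k\ge 1}m_k\omega_{n+k}$
with $m_k\in\Fp$. Put $\chi=\sum m_k\alpha_k$. By~\eqref{eq:sections}, the formula
\[g(v, y)=\bigl(g(v),\ y+\chi(g|_v)\bigr)\]
defines an action of $G_\omega$ on $X^n\times X$. By~\eqref{eq:level}
and~\eqref{eq:alpha}, this is the action on $Y_n[l_n, \lambda]$.

Adding $1$ to the last letter is a permutation of $X^n$ that commutes with
$\Kp$ and maps $l_n$ to $r_n$. Hence the two $F$-sets are isomorphic.
\end{proof}

For $u=y_1\ldots y_{n-1}\in X^{n-1}$ define two signs
\[\varepsilon(u)=\prod_{k\,:\,y_k=1}(-1),\qquad
\eta(u)=\prod_{k\,:\,y_k=1}(-1)^k.\]
We treat them as integers, so $1$ and $-1$ are distinguished even when $p=2$.

\begin{lemma}\label{lem:path}
The geodesic from $\{l_n\}$ to $\{r_n\}$ in $\Gamma(Y_n)$ passes through
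$N=2^{n-1}$ orbits of $A$, say $Xu_1, \ldots, Xu_N$ in this order. If
$\varepsilon(u_j)=1$, then it enters $Xu_j$ by the edge $0u_j$ and leaves by
$1u_j$. If $\varepsilon(u_j)=-1$, then it enters by $1u_j$ and leaves by $0u_j$.

The polynomial $Q_n(z)=\sum_{j=1}^N\eta(u_j)z^{N-j}\in\Fp[z]$ vanishes at
$z=1$ to order exactly
\[\nu_n=\begin{cases}2^{n-1}-1 & \text{if $p=2$,}\\ n-1 & \text{if $p$ is odd.}\end{cases}\]
\end{lemma}

\begin{proof}
The case $n=1$ is clear. We have $l_{n+1}=l_n0$ and $r_{n+1}=l_n1$. So,
by~\eqref{eq:tower}, the geodesic of level $n+1$ runs along the geodesic of
level $n$ in the copy number $0$, and then backwards along it in the copy
number $1$. The corresponding list is
$u_10, \ldots, u_N0, u_N1, \ldots, u_11$. This proves the first part.

Let $P_n(z)=\sum_j\eta(u_j)z^{j-1}$. The list above gives
$P_{n+1}=P_n+(-1)^nz^NQ_n$. Suppose that
\[P_n(z)=\prod_{k=0}^{n-2}\bigl(1-z^{2^k}\bigr),\]
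which is true for $n=1$. Reversing the order of the coefficients, we get
$Q_n=(-1)^{n-1}P_n$, and hence $P_{n+1}=(1-z^N)P_n$. So the product formula
holds for all $n$. The root $z=1$ of $1-z^{2^k}$ has multiplicity $2^k$ if
$p=2$ and is simple if $p$ is odd.
\end{proof}

Note that in both cases $\nu_n$ determines $n$.

\section{The word problem}

\subsection{Nondeterministic space}

A language is \emph{context-sensitive} if a nondeterministic Turing machine
accepts it in linear space. By the theorem of Immerman and
Szelepcs\'enyi~\cite{immerman,szel}, the complement of a context-sensitive
language is context-sensitive. The \emph{word problem} of a group with a
finite symmetric generating set is the language of words representing the
identity. Its being context-sensitive does not depend on the generating set.

\begin{defi}
The sequence $\omega$ is \emph{computable in nondeterministic space
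$O(2^n)$} if there is a nondeterministic Turing machine that, on the input
$1^n$, uses $O(2^n)$ cells, has at least one accepting computation, and
prints $\omega_n$ in every accepting computation.
\end{defi}

\begin{proposition}\label{pr:cs}
A finitely generated group of synchronously automatic homeomorphisms has
context-sensitive word problem.
\end{proposition}

\begin{proof}
Fix graphs defining the generators and their inverses. A product of $m$
generators is defined by the product graph. Its vertices are $m$-tuples of
vertices, and its arrows are $m$-tuples of arrows in which the output letter
of each factor is the input letter of the factor applied next. The product is
non-trivial if and only if some path from the initial vertex passes through an
arrow labeled $(x, y)$ with $x\ne y$ and then reaches a cycle. Such a path can
be guessed arrow by arrow in space $O(m)$. Hence the complement of the word
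problem is context-sensitive, and so is the word problem.
\end{proof}

\subsection{Recovering the sequence}

For $c\in V$ let $\sigma_c$ be the endomorphism of $F$ that is the identity on
$V$ and maps $a$ to $a^{-1}ca$. These are versions of Lysenok's
substitution~\cite{lysenok}. We have
\begin{equation}\label{eq:length}
|\sigma_c(g)|+1\le 2(|g|+1).
\end{equation}
As usual, $F''$ is the second derived subgroup of $F$.

\begin{lemma}\label{lem:lift}
For every $g\in F$, the automorphism $\sigma_c(g)_\omega$ fixes the first
level. If $\omega_1(c)=1$, then its section at $0$ is $g_{\omega^{(1)}}$. If
$g\in F''$, then its sections at the letters $x\ne 0$ are trivial for every $c$.
\end{lemma}

\begin{proof}
The images of the generators fix the first level. So taking the section at $x$
is a homomorphism on $F$, which maps $a$ to $c_\omega|_{x+1}$ and $b\in V$ to
$b_\omega|_x$. For $x=0$ this gives the second statement. For $x\ne 0$, the
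image of the homomorphism is cyclic if $p$ is odd, and is generated by two
elements of order at most two if $p=2$. In both cases it is metabelian.
\end{proof}

\begin{lemma}\label{lem:test}
For every $b\in V$ there is a finite set $\mathcal{R}_b\subset F''$,
independent of $\omega$, such that $\omega_1(b)=0$ if and only if all elements
of $\mathcal{R}_b$ are trivial in $G_\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}_b$ consist of the commutators $[b,\ a\sigma_{c_1}(g)a^{-1}]$, where
\[g=\sigma_{c_2}(h),\qquad h=[a^{-1}c_3ac_3^{-1},\ dad^{-1}a^{-1}],\]
and $c_1, c_2, c_3, d$ run through $V$. Note that $h, g\in F''$. By
Lemma~\ref{lem:lift}, the image of $a\sigma_{c_1}(g)a^{-1}$ in $G_\omega$ is
supported on $1X^*$. If $\omega_1(b)=0$, then $b_\omega$ is trivial on this
subtree, and the commutator is trivial.

Suppose that $\omega_1(b)\ne 0$. Choose $c_i$ with $\omega_i(c_i)=1$, and
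$d\ne 1$ with $\omega_3(d)=0$. In $G_{\omega^{(2)}}$ both entries of $h$ fix
the first level, and their sections at $0$ are the images of $ac_3^{-1}$ and
$d$ in $G_{\omega^{(3)}}$. The first of these permutes $X$ cyclically. If they
commuted, then the sections $d_{\omega^{(4)}}$ and $a^{\omega_4(d)}$ of the
second would be conjugate in $\Kp$. This is impossible by~\eqref{eq:alpha} and
admissibility. So $h$ is non-trivial in $G_{\omega^{(2)}}$.

It follows that $g_{\omega^{(1)}}$ is non-trivial and supported on $0X^*$.
Hence it does not commute with $a^{\omega_1(b)}$. The commutator of these two
elements is the section of $[b,\ a\sigma_{c_1}(g)a^{-1}]_\omega$ at $1$.
\end{proof}

\begin{proposition}\label{pr:recover}
If $G_\omega$ has context-sensitive word problem, then $\omega$ is computable
in nondeterministic space $O(2^n)$.
\end{proposition}

\begin{proof}
We find $\omega_1, \ldots, \omega_n$ in turn. Suppose that
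$\omega_1, \ldots, \omega_{k-1}$ are known, and choose $c_i$ with
$\omega_i(c_i)=1$. By Lemma~\ref{lem:lift}, an element $t\in\mathcal{R}_b$ is
trivial in $G_{\omega^{(k-1)}}$ if and only if
$\sigma_{c_1}\cdots\sigma_{c_{k-1}}(t)$ is trivial in $G_\omega$.
By~\eqref{eq:length}, this word can be written down in space $O(2^k)$. We guess
whether it is trivial, and confirm the guess using the machine for the word
problem or the machine for its complement. By Lemma~\ref{lem:test}, the answers
for all $b$ and $t$ determine the kernel of $\omega_k$, and hence $\omega_k$.
\end{proof}

\section{Automata}
\label{s:automata}

In this section we assume that $\omega$ is computable in nondeterministic space
$O(2^n)$, and construct a finite-state action of $G_\omega$.

\subsection{Chains of registers}

Let $B$ be a finite vector space over $\Fp$, to be chosen in
Proposition~\ref{pr:certificates}. The elements $x=(x_0, x_1, x_2)$ of
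$S=\Fp\oplus\Fp\oplus B$ are called \emph{signals}.

\begin{defi}
A \emph{register} of sign $\eta=\pm 1$ is an automaton with the states
$(f, \rho)\in\{0, 1\}\times S$. In each round it receives a signal $\xi$ and one of
three \emph{instructions}. It outputs the signal $\xi+\Delta(f, \rho)$, where
\[\Delta(f, \rho)=(\rho_0,\ f\rho_1,\ f\rho_2),\]
and then changes its state as follows:
\begin{itemize}
\item on $\istep$ it goes to $(f, \xi)$;
\item on $\imark$ it goes to $(1, \xi)$ if $\xi_0\ne 0$, and to $(f, \xi)$ otherwise;
\item on $\istart$ it goes to $(f, (\eta, 0, 0))$.
\end{itemize}
The register is \emph{active} if $f=1$.
\end{defi}

The \emph{$n$th chain} consists of $N=2^{n-1}$ registers of signs
$\eta(u_1), \ldots, \eta(u_N)$, where $u_j$ are as in Lemma~\ref{lem:path}. All
of them begin in the state $(0, 0)$ and receive the same instructions. In each
round, the output of the $j$th register is the input of the $(j+1)$st.

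\begin{lemma}\label{lem:chain}
Suppose that the $n$th chain executes some instructions, then $\istart$, and
then $\istep$ in $H$ rounds numbered $0, \ldots, H-1$. Let $M$ be the number of
active registers during these rounds. Let $I_i(D)$ and $O_i(D)$ be the
polynomials whose coefficients at $D^t$ are the $i$th coordinates of the input
and the output of the chain in round $t$. Then, modulo $D^H$,
\begin{equation}\label{eq:transfer}
\begin{split}
O_0&\equiv(1+D)^NI_0+Q_n(1+D),\\
O_i&\equiv(1+D)^MI_i\qquad\text{for }i=1, 2.
\end{split}
\end{equation}
Every value $0\le M\le N$ can be obtained by a suitable choice of the
instructions and inputs preceding $\istart$.
\end{lemma}

\begin{proof}
The value of $\rho$ in the $j$th register is $(\eta(u_j), 0, 0)$ in round $0$.
In each later round it is the previous input of this register. So the register
multiplies the generating polynomial of the zeroth coordinate by $1+D$ and adds
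$\eta(u_j)$. It multiplies the other two by $1+fD$. Composing these maps
gives~\eqref{eq:transfer}.

To obtain a given $M$, begin with $N$ preliminary rounds, numbered from zero,
with the inputs $(1, 0, 0), 0, \ldots, 0$. Use $\istep$ in the first $N-M$ of them
and $\imark$ in the others. The zeroth coordinates of the inputs of the $j$th
register are the coefficients of $(1+D)^{j-1}$. So it becomes active if and only
if $j-1\ge N-M$.
\end{proof}

If $M$ is a power of $p$, then $(1+D)^M=1+D^M$. In this case the difference
$O_2-I_2$ repeats the input $I_2$ with a delay of $M$ rounds.

\subsection{Certificates}

A \emph{command} is a triple $(\iota, x^{\mathrm{in}}, x^{\mathrm{out}})$, where
$\iota$ is an instruction and $x^{\mathrm{in}}, x^{\mathrm{out}}\in S$. A
\emph{program} is a finite word of commands. A program is
\emph{$n$-consistent} if the $n$th chain, executing its instructions on the
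inputs $x^{\mathrm{in}}$, gives the outputs $x^{\mathrm{out}}$. Every sequence
of instructions and inputs is completed to an $n$-consistent program in a
unique way.

\begin{proposition}\label{pr:certificates}
One can choose $B$ and regular languages of programs $\lang_\lambda$,
$\lambda\in\Lambda$, so that for every $n\ge 1$ the language $\lang_\lambda$
contains an $n$-consistent program if and only if $\lambda=\omega_n$.
\end{proposition}

\begin{proof}
Let $T_n$ be the largest power of $p$ not exceeding $2^{n-1}$. Then
$T_n>2^{n-1}/p$, and $T_n>\nu_n$ for all large $n$.

There is a nondeterministic Turing machine $\mathfrak{M}$, with one tape
consisting of the cells $0, 1, 2, \ldots$, that works as follows. Started on a
tape that is blank except for a mark in the cell $\nu_n$, it finds $n$ and runs
the machine computing $\omega$. Every accepting computation ends in a state
that records $\omega_n$. Using several tracks and compressing the tape by a
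constant factor, we may assume that, for all $n$ greater than some $n_0$, we have
$T_n>\nu_n$ and some accepting computation stays in the first $T_n$ cells.

Choose $B$ large enough to encode the contents of one cell: the tape symbol, the
state of the machine if the head is there, and a flag that is raised only in the
cell $0$. A configuration on the first $T$ cells is then a word of length $T$
over $B$. A finite automaton reading two such words in parallel can decide
whether one move of $\mathfrak{M}$ leads from the first to the second.

A program in $\lang_\lambda$ has to end with the instruction $\istart$ followed
by some number $H$ of instructions $\istep$. Form the polynomials $I_i$ and $O_i$
from the signals $x^{\mathrm{in}}$ and $x^{\mathrm{out}}$ of these $H$ commands.
We require that $I_0=0$ and $O_0\ne 0$, and denote by $\nu$ the least exponent
occurring in $O_0$. We also require one of the following two conditions.
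\begin{enumerate}
\item[(a)] There is $n\le n_0$ such that $\nu=\nu_n$ and $\omega_n=\lambda$.
\item[(b)] We have $I_1=1$ and $O_1=1+D^T$ for some $T$ with $\nu<T<H$. Moreover,
the coefficients $s(t)$ of $I_2$ and $s^-(t)$ of $O_2-I_2$ have the following properties.
\begin{itemize}
\item The word $s(0)\ldots s(T-1)$ is the initial configuration with the mark in
the cell $\nu$.
\item For $t\ge T$, the flags of $s(t)$ and $s^-(t)$ agree. The flag of $s(H-1)$
is raised.
\item If $T\le t<t'$ are consecutive flagged positions, then one move of
$\mathfrak{M}$ leads from $s^-(t)\ldots s^-(t'-1)$ to $s(t)\ldots s(t'-1)$.
\item The configuration ending at the position $H-2$ is accepting and records $\lambda$.
\end{itemize}
\end{enumerate}
An automaton reading the program recognizes the rounds $\nu$ and $T$ from the
coefficients of $O_0$ and $O_1$. So all these conditions can be checked with finite
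memory, and $\lang_\lambda$ is regular.

Suppose that a program in $\lang_\lambda$ is $n$-consistent.
By~\eqref{eq:transfer} and Lemma~\ref{lem:path}, we have $\nu=\nu_n$. In case (a)
this gives $\lambda=\omega_n$. In case (b) we get $(1+D)^M\equiv 1+D^T$ modulo
$D^H$, and therefore $s^-(t)=s(t-T)$ for $T\le t<H$. Hence the flagged positions
are the multiples of $T$, and $s$ records an accepting computation of
$\mathfrak{M}$ with the mark in the cell $\nu_n$. Again $\lambda=\omega_n$.

Conversely, let $\lambda=\omega_n$. If $n\le n_0$, then the $n$-consistent program
with zero inputs and $H=\nu_n+1$ satisfies (a). If $n>n_0$, use
Lemma~\ref{lem:chain} to make $M=T_n$. Put $I_0=0$ and $I_1=1$. Let $I_2$ list the
configurations of an accepting computation on $T_n$ cells, followed by one flagged
symbol. Since $(1+D)^{T_n}=1+D^{T_n}$, the resulting $n$-consistent program
satisfies (b).
\end{proof}

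\subsection{The generators}

Let $C$ be a finite set whose cardinality is a power of $p$. Label each of its
elements by a command or by an element of $\Lambda$, so that all labels are used.
Put $E=C\times S\times X$. A letter $e=(\kappa, x, y)\in E$ is \emph{branching of
type $\lambda$} if $\kappa$ is labeled by $\lambda$, and \emph{ordinary} if $\kappa$
is labeled by a command. We call $x$ the signal of the letter.

The group $F$ will act on the set $XE^*$ of words $iw$, where $i\in X$ and
$w\in E^*$. Let $u(w)\in X^*$ be the sequence of the coordinates $y$ of the
branching letters of $w$. The \emph{address} of $iw$ is $iu(w)$. The \emph{current
letters} of $iw$ are the letters of $w$ that follow the last branching letter, or all
letters of $w$ if there is no branching letter. Their commands form the
\emph{current program}.

We first define the action of $a$. Assign to each $w\in E^*$ a state $R(w)$ of a
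register, and put
\[\delta(w)=\varepsilon(u(w))\,\Delta(R(w))\in S.\]
If $w$ is empty or ends with a branching letter, then $R(w)=(0, 0)$. If
$e=(\kappa, x, y)$ is ordinary, then $R(we)$ is the state to which a register of sign
$\eta(u(w))$ goes from $R(w)$ on the instruction of $\kappa$ and the input
\begin{equation}\label{eq:xi}
\xi=\begin{cases}x & \text{if $\varepsilon(u(w))=1$,}\\
x+\delta(w) & \text{if $\varepsilon(u(w))=-1$.}\end{cases}
\end{equation}
The function $\delta$ is computed by a finite Moore automaton. It remembers $R(w)$,
the two signs, and the parity of the length of $u(w)$.

For $i\in X$, let $\theta_i$ be the automorphism of $E^*$ that, for every $t$, adds
$i\,\delta(e_1\ldots e_{t-1})$ to the signal of the $t$th letter of a word
$e_1e_2\ldots$. Define
\[a\bigl(i\,\theta_i(w)\bigr)=(i+1)\,\theta_{i+1}(w).\]
Clearly $a^p=1$. The map $a$ is finite-state: it remembers $i$, recovers $w$ letter
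by letter, and adds the current value of $\delta$ to each signal.

To define the action of $V$ we need two kinds of special words.

\begin{defi}
A word is a \emph{left end} if its address is $l_n$ for some $n$, and the signal of
every ordinary letter is equal to the signal $x^{\mathrm{in}}$ of its command.

A word is a \emph{right end} if its address is $r_n$ for some $n$, the signal of
every current letter is equal to $x^{\mathrm{out}}$, and the signal of every other
ordinary letter is equal to $x^{\mathrm{in}}$.
\end{defi}

No word is an end of both kinds. The definition also gives the following rule.
\begin{equation}\label{eq:ends}
\begin{gathered}
\text{If $ve$ is an end, then $v$ is an end.}\\
\text{If, in addition, $e$ is branching, then $v$ is a left end.}
\end{gathered}
\end{equation}

We say that a letter $e$ \emph{fires at} $v\in XE^*$ if $v$ is a right end, $e$ is
branching of some type $\lambda$, and the current program of $v$ belongs to
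$\lang_\lambda$. In this case we put
\[b\bigl(v\,(\kappa, x, y)\,w\bigr)=v\,(\kappa,\ x,\ y+\lambda(b))\,w\qquad\text{for }b\in V.\]
All other words are fixed by $V$. By~\eqref{eq:ends}, at most one letter of a word
fires, and no letter of an end fires. Firing does not depend on the coordinate that
is changed. So we get an action of $V$, which fixes all ends. It is finite-state,
because the languages $\lang_\lambda$ are regular.

Since $F$ is a free product, this defines an action of $F$ on $XE^*$. Identify $C$
with a power of $X$, choose a basis of $S$, and write each letter of $E$ as a block of
letters of $X$, in the order $\kappa, x, y$. Each generator then adds to every letter
of $X$ a quantity that a finite automaton computes from the preceding letters. We
get a homomorphism
\[\Psi:F\to\Kp\]
whose image consists of finite-state automorphisms. Its kernel is the kernel of the
action on $XE^*$.

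\subsection{Orbits}

The generators do not change the coordinates $\kappa$. So all words of an $F$-orbit
$\orb\subset XE^*$ have the same current program. We call $\orb$ \emph{standard of
rank $n$} if the address map is an isomorphism of $F$-sets $\orb\to Y_n$. Such an
orbit has at most one left end and at most one right end.

\begin{lemma}\label{lem:signals}
Let $\orb$ be standard of rank $n$, and let $z, z'\in\orb$ have the addresses $l_n$
and $r_n$. Let the $n$th chain execute the instructions of the current program, with
the signals of the current letters of $z$ as inputs. Then its outputs are the signals
of the current letters of $z'$.
\end{lemma}

\begin{proof}
Consider the geodesic of Lemma~\ref{lem:path} in $\Gamma(\orb)$. Its $j$th
$A$-orbit is $\{i\,\theta_i(w_j):i\in X\}$ for some $w_j$ with $u(w_j)=u_j$. Take a
current letter of $w_j$. Let $x$ be its signal, and let $w$ be the part of $w_j$
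preceding it. The corresponding letter of $i\,\theta_i(w_j)$ has the signal
$x+i\,\delta(w)$.

By Lemma~\ref{lem:path} and~\eqref{eq:xi}, the word by which the geodesic enters
this $A$-orbit therefore has the signal $\xi$, and the word by which it leaves has
the signal $\xi+\Delta(R(w))$. Before the first current letter, $R$ is equal to
$(0, 0)$. So the current signals of these two words are the inputs and the outputs of
a register of sign $\eta(u_j)$ started in the state $(0, 0)$.

The word by which the geodesic leaves the $j$th $A$-orbit and the word by which it
enters the next one lie in the same $V$-orbit. They have the same signals, since $V$
does not change signals. So the registers are connected as in the $n$th chain.
\end{proof}

Next we describe how orbits are extended by one letter.

\begin{lemma}\label{lem:extend}
Let $\orb$ be an orbit with at most one right end, such that $\Gamma(\orb)$ is a
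tree. Let $\orb'$ be the orbit of a word $v_0e$, where $v_0\in\orb$ and $e\in E$.
\begin{enumerate}
\item If $e$ fires at no point of $\orb$, then deleting the last letter is an
isomorphism $\orb'\to\orb$.
\item If $e$ has type $\lambda$ and fires at $z\in\orb$, then
$v(\kappa, x, y)\mapsto(v, y)$ is an isomorphism $\orb'\to\orb[z, \lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix the coordinate $\kappa$ of $e$, and consider all words $v(\kappa, x, y)$ with
$v\in\orb$. The generator $a$ adds to $x$ the element $\gamma(v)=\delta(w)$, where
$v=i\,\theta_i(w)$, and does not change $y$. The group $V$ does not change $x$, and it
changes $y$ only in the second case, over $v=z$.

There is a function $\varphi:\orb\to S$ such that
\[\varphi(av)=\varphi(v)+\gamma(v),\qquad\varphi(bv)=\varphi(v)\quad\text{for }b\in V.\]
Indeed, on one $A$-orbit the first equation has the solution $i\,\delta(w)$, and on one
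$V$-orbit the second has the solution zero. We may add an arbitrary constant to each
of these local solutions. Since $\Gamma(\orb)$ is a tree, the constants can be
chosen successively so that the solutions agree on every edge.

The quantity $x-\varphi(v)$ is $F$-invariant. Each of its level sets is identified
with $\orb\times X$ by the coordinates $(v, y)$. It is a disjoint union of $p$ copies
of $\orb$ in the first case, and the transitive set $\orb[z, \lambda]$ in the second.
\end{proof}

\begin{proposition}\label{pr:sound}
The action of $F$ on every orbit in $XE^*$ factors through $G_\omega$.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:onestep}, it is enough to show that every orbit is of one of
the following kinds.
\begin{enumerate}
\item[(I)] It is standard.
\item[(II)] It is isomorphic to some $Y_n$, and no point other than the one
corresponding to $l_n$ is an end.
\item[(III)] It is isomorphic to some $Y_n[l_n, \lambda]$ or $Y_n[r_n, \lambda]$, and it
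has no ends.
\end{enumerate}
We use induction on the length of the words. The orbit $X$ is standard of rank one.
Lemma~\ref{lem:extend} applies to orbits of all three kinds. Let $\orb$, $e$, and
$\orb'$ be as in that lemma.

If $\orb$ is of kind (III), then $e$ does not fire. So $\orb'\cong\orb$, and $\orb'$
has no ends by~\eqref{eq:ends}.

Let $\orb$ be of kind (II). If $e$ does not fire, then $\orb'$ is of kind (II)
by~\eqref{eq:ends}. If it fires, then the only end of $\orb$ is a right end, and it
corresponds to $l_n$. Then $\orb'\cong Y_n[l_n, \lambda]$. Since $\orb$ has no left
end, $\orb'$ has no ends and is of kind (III).

Let $\orb$ be standard of rank $n$. If $e$ is ordinary, then $\orb'$ is standard of
the same rank. If $e$ is branching but does not fire, then $\orb'\cong\orb$, and any
end of $\orb'$ lies over a left end of $\orb$. So $\orb'$ is of kind (II).

It remains to consider the case when $\orb$ is standard and a letter $e$ of type
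$\lambda$ fires. Then $\orb$ has a right end, its current program belongs to
$\lang_\lambda$, and the address map is an isomorphism
$\orb'\to Y_n[r_n, \lambda]$. If $\orb$ has no left end, then $\orb'$ is of kind (III).
If $\orb$ has a left end, then the current program is $n$-consistent by
Lemma~\ref{lem:signals}. Proposition~\ref{pr:certificates} then gives
$\lambda=\omega_n$, and $\orb'$ is standard by~\eqref{eq:tower}.
\end{proof}

\begin{proposition}\label{pr:complete}
There are standard orbits of all ranks.
\end{proposition}

\begin{proof}
We construct by induction a standard orbit of rank $n$ that has an empty current
program, a left end, and a right end. For $n=1$ take $X$.

Given such an orbit, choose an $n$-consistent program in $\lang_{\omega_n}$. Append to
the left end a sequence of ordinary letters carrying the commands of this program and
their signals $x^{\mathrm{in}}$. We get a left end $z$. By Lemma~\ref{lem:extend}, its
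orbit is standard of rank $n$. The word $z'$ of this orbit with the address $r_n$
extends the previous right end. By Lemma~\ref{lem:signals}, its new letters have the
signals $x^{\mathrm{out}}$. So $z'$ is a right end.

Now append to $z$ a branching letter of type $\omega_n$. This letter fires at $z'$, so
the new orbit is standard of rank $n+1$, by Lemma~\ref{lem:extend}
and~\eqref{eq:tower}. Its current program is empty. Its words with the addresses
$l_n0$ and $l_n1$ both extend $z$, so they are a left end and a right end.
\end{proof}

\section{Finite-state Grigorchuk groups}

\subsection{The criterion}

\begin{theorem}\label{th:main}
Let $p$ be a prime, and let $\omega$ be an admissible sequence. The following
conditions are equivalent.
\begin{enumerate}
\item The group $G_\omega$ is isomorphic to a group of finite-state elements of $\Kp$.
\item The group $G_\omega$ is isomorphic to a group of finite-state automorphisms of a
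regular rooted tree of some finite degree.
\item The group $G_\omega$ is isomorphic to a group of synchronously automatic
homeomorphisms.
\item The word problem of $G_\omega$ is context-sensitive.
\item The sequence $\omega$ is computable in nondeterministic space $O(2^n)$.
\end{enumerate}
For the Grigorchuk groups of Example~\ref{ex:grigorchuk}, the conditions are
equivalent for all sequences $\omega$.
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.
Propositions~\ref{pr:cs} and~\ref{pr:recover} give $(3)\Rightarrow(4)\Rightarrow(5)$.

Assume (5), and consider the homomorphism $\Psi$ of Section~\ref{s:automata}. By
Proposition~\ref{pr:sound}, every element of $F$ that is trivial in $G_\omega$ belongs
to its kernel. By Proposition~\ref{pr:complete}, every element of the kernel acts
trivially on all $Y_n$, and so is trivial in $G_\omega$. Hence $\Psi(F)\cong G_\omega$,
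which proves (1).

In Example~\ref{ex:grigorchuk}, a sequence that is not admissible is eventually
constant. It satisfies (5), and the defining action is finite-state, so all five
conditions hold.
\end{proof}

\begin{corollary}
For every prime $p$, there are computable sequences $\omega$ and $\omega'$, neither of
them eventually periodic, such that the Grigorchuk group $G_\omega$ acts faithfully by
finite automata on the $p$-regular rooted tree, while $G_{\omega'}$ has no such action
on any regular rooted tree.
\end{corollary}

\begin{proof}
For $\omega$ take any sequence that is computable in time polynomial in $n$ and is not
eventually periodic. A sequence satisfying (5) is computable in deterministic time
$2^{O(2^n)}$, by a search through the configurations of the machine. Diagonalization
gives a computable sequence $\omega'$ without this property. It is not eventually
periodic.
\end{proof}

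\subsection{Automatic sequences and matrices}

The group $\Kp$ acts faithfully on the space of locally constant functions
$X^{\mathbb{N}}\to\Fp$. It is proved in~\cite[Sections~4.3 and~5.2]{glns} that in the
Kaloujnine basis of monomials all its elements have upper unitriangular matrices,
and that the matrices of finite-state elements are $p$-automatic. Composing this
representation with the embedding from Theorem~\ref{th:main}, we get the following.

\begin{corollary}
If an admissible sequence $\omega$ is computable in nondeterministic space $O(2^n)$,
then $G_\omega$ has a faithful representation by $p$-automatic upper unitriangular
matrices over $\Fp$. In particular, this is true if $\omega$ is automatic in some base.
\end{corollary}

\begin{examp}
Let $p=2$, let $V$ have rank two, and write
$\Lambda=\{\lambda_0, \lambda_1, \lambda_2\}$. Put $\omega_n=\lambda_{s(n)}$, where
$s(n)$ is the sum of the binary digits of $n$ modulo $3$. This sequence is
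$2$-automatic and is not eventually periodic. The automorphisms $b_\omega$, for
$b\ne 1$, have infinitely many sections. Nevertheless, $G_\omega$ is isomorphic to a
group generated by three finite-state automorphisms of the binary tree.
\end{examp}

\subsection{Growth}

Let $p=2$, and let $V$ have rank two. Grigorchuk proved in~\cite{gri84} that if each
of the three elements of $\Lambda$ occurs in $\omega$ infinitely often, then $G_\omega$
is a $2$-group of intermediate growth. He also showed that long constant blocks in
$\omega$ make the growth nearly exponential. Theorem~\ref{th:main} brings this
phenomenon into the class of finite-state groups.

\begin{corollary}
Let $f$ be a computable, non-decreasing, unbounded function from the positive integers
to the positive integers. There is a finitely generated $2$-group of finite-state
automorphisms of the binary tree that has intermediate growth, and whose ball of
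radius $R$ contains at least $2^{R/f(R)}$ elements for infinitely many $R$.
\end{corollary}

\begin{proof}
Fix $\lambda\in\Lambda$, and write $\omega$ in stages. Suppose that $k$ terms have been
written. Compute $f(1), f(2), \ldots$ until a value at least $2^{k+2}$ appears, and
write one term $\lambda$ for each step of this computation. This produces a block
$\lambda^m$ with $f(m)\ge 2^{k+2}$. Then write the three elements of $\Lambda$ and begin
the next stage. The term $\omega_n$ is computable in time polynomial in $n$. So
$G_\omega$ is a $2$-group of intermediate growth that satisfies the conditions of
Theorem~\ref{th:main}.

Consider one stage, and put $L=2^{m+1}$. Choose a basis $c, d$ of $V$ with
$\lambda(c)=1$ and $\lambda(d)=0$. Let $\mu\in\Lambda$ be given by $\mu(c)=0$ and
$\mu(d)=1$. Let $Y$ be the level $X^{m+1}$ with the action of $G_{\omega^{(k)}}$. On this
set $d$ is trivial, and $\Gamma(Y)$ is a segment with $L$ edges, so $ac$ is an
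$L$-cycle. The elements
\[d^{e_1}ac\,d^{e_2}ac\cdots d^{e_L}ac,\qquad e_j\in\{0, 1\},\]
therefore act on $Y[l_{m+1}, \mu]$ by $(v, y)\mapsto(v, y+e_{j(v)})$, for a bijection
$j:Y\to\{1, \ldots, L\}$. By Proposition~\ref{pr:onestep}, they are pairwise different in
$G_{\omega^{(k)}}$. Their lengths are at most $2L+1$.

Lifting them $k$ times, by Lemma~\ref{lem:lift} and~\eqref{eq:length}, we get $2^L$
different elements of $G_\omega$ of length at most $R=2^{k+2}L$. Since
$f(R)\ge f(m)\ge 2^{k+2}$, we have $L\ge R/f(R)$.
\end{proof}

\end{document}
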